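\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Exit time moments and P\'olya's inequality]{A short proof of P\'olya's inequality for exit time moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dryden, Langford and McDonald bounded the principal Dirichlet eigenvalue of a domain in a complete Riemannian manifold in terms of the integrated moments of the Brownian exit time. We derive their inequality from the heat equation with a single application of the Cauchy--Schwarz inequality. The proof uses no Poisson problems, test functions, integration by parts or induction. It also shows that the bounds increase with the order of the moment, so that each of them follows from the classical inequality of P\'olya.
\end{abstract}

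\maketitle

\section{Introduction}

The fundamental frequency of a membrane and the torsional rigidity of a beam have been studied side by side since the work of Rayleigh and Saint-Venant. One of the basic relations between them is P\'olya's inequality \cite{PS}: for a bounded Euclidean domain $\Omega$ with principal Dirichlet eigenvalue $\lambda_1(\Omega)$, torsional rigidity $T_1(\Omega)$ and volume $|\Omega|$,
\begin{equation}\label{polya}
\lambda_1(\Omega)\,T_1(\Omega)\leq |\Omega|.
\end{equation}
This note concerns the extension of (\ref{polya}) found by Dryden, Langford and McDonald \cite{DLM}.

To state it, let $X_t$ be Brownian motion on a complete Riemannian manifold $M$. For a bounded open domain $\Omega\subset M$, put
\[
\tau=\inf\{t\geq 0: X_t\notin\Omega\},\qquad
T_k(\Omega)=\int_\Omega {\mathbb E}^x[\tau^k]\,dx .
\]
The numbers $T_k(\Omega)$ form the {\it $L^1$-moment spectrum} of $\Omega$, and the first of them is the torsional rigidity. We assume throughout that $\lambda_1(\Omega)>0$. This loses nothing, since otherwise every $T_k(\Omega)$ is infinite and the quotient below is undefined (see Section \ref{background}). Our aim is a short proof of the main result of \cite{DLM}:

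\begin{theorem}\label{theorem1}
Let $\Omega$ be a bounded open domain in a complete Riemannian manifold. Then for every integer $k\geq 1$,
\begin{equation}\label{main}
\lambda_1(\Omega)\leq \frac{(k!)^2}{(2k-1)!}\,\frac{T_{2k-1}(\Omega)}{T_k^2(\Omega)}\,|\Omega| .
\end{equation}
\end{theorem}

The proof in \cite{DLM} has four steps. The functions $u_k(x)={\mathbb E}^x[\tau^k]$ are first identified with the solutions of a hierarchy of Poisson problems. Next, $u_k$ is inserted in the Rayleigh quotient. The Dirichlet integral of $u_k$ is then converted to $T_{2k-1}(\Omega)$ by repeated integration by parts, and finally H\"older's inequality is applied. Colladay, Langford and McDonald \cite{CLM} adapt this method to higher eigenvalues. Huang and Wang \cite{HW} prove (\ref{main}) for symmetric Markov processes by the same four steps, using weak solutions of the hierarchy.

We dispense with the first three steps. Integrating the eigenfunction expansion of ${\mathbb P}^x(\tau>t)$ writes $T_k(\Omega)/k!$ as a series of nonnegative terms, and (\ref{main}) is then the Cauchy--Schwarz inequality for that series. Since the boundary of $\Omega$ never appears in the argument, its regularity plays no part.

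The ingredients are not new. The series, which we derive from scratch, is in the work of McDonald and Meyers \cite{MM} on the moment spectrum and the Stieltjes moment problem. It is also recorded in \cite{DLM}, \cite{CLM} and \cite{HW}, where it serves other purposes. The closest precedent for our proof is the case $k=1$: van den Berg, Ferone, Nitsch and Trombetti \cite[Section 3.1]{BFNT} read (\ref{polya}) off the series for $T_1(\Omega)$. The use of the Cauchy--Schwarz inequality to compare the terms of a sequence such as $T_k(\Omega)/k!$ goes back to Schwarz \cite{S}. Our contribution is the observation that these ingredients alone give Theorem \ref{theorem1} for every $k$.

The argument also shows how the estimates for different $k$ compare:

\begin{theorem}\label{theorem2}
With $\Omega$ as in Theorem \ref{theorem1}, let $B_k$ denote the right hand side of (\ref{main}). Then
\[
\lambda_1(\Omega)<\frac{|\Omega|}{T_1(\Omega)}=B_1<B_2<B_3<\cdots .
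\]
\end{theorem}

Section \ref{background} fixes notation and states the two textbook facts we use. The proofs are in Section \ref{proofs}, where we also recover the other two theorems in the introduction of \cite{DLM}. Section \ref{divergence} treats divergence form operators and symmetric Markov processes.

\section{Background and notation}\label{background}

Brownian motion is normalized to have generator $\Delta$. We write ${\mathbb P}^x$ and ${\mathbb E}^x$ for probability and expectation when $X_0=x$, and $dx$ for the Riemannian measure. Since $M$ is complete and $\Omega$ is bounded, $\overline\Omega$ is compact and $|\Omega|<\infty$. The following facts hold for every nonempty relatively compact open set.

First, $L^2(\Omega)$ has an orthonormal basis of real Dirichlet eigenfunctions $\phi_j\in H^1_0(\Omega)$, with
\[
-\Delta\phi_j=\lambda_j\phi_j,\qquad 0\leq\lambda_1\leq\lambda_2\leq\cdots\to\infty
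\]
(see \cite[Theorem 10.13]{G}).

Second, the transition semigroup of Brownian motion killed at time $\tau$ is the Dirichlet heat semigroup of $\Omega$ (see \cite[Section 4.4]{FOT}). Applied to the constant function $1$, this says that for each $t>0$,
\begin{equation}\label{heat}
{\mathbb P}^x(\tau>t)=\sum_{j} a_je^{-\lambda_jt}\phi_j(x)\quad\hbox{in }L^2(\Omega),
\qquad a_j=\int_\Omega\phi_j\,dx .
\end{equation}

It remains to account for the excluded case $\lambda_1=0$, which occurs for instance when $\Omega=M$ is closed. In that case $\nabla\phi_1=0$, so $\phi_1$ is constant and $a_j=0$ for $j>1$. By (\ref{heat}), $\tau=\infty$ almost surely for almost every starting point, and so $T_k(\Omega)=\infty$ for all $k\geq1$.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Integrate (\ref{heat}) over $\Omega$, multiply by $kt^{k-1}$ and integrate in $t$. Since ${\mathbb E}^x[\tau^k]=\int_0^\infty kt^{k-1}{\mathbb P}^x(\tau>t)\,dt$, Tonelli's theorem gives
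\begin{equation}\label{series}
T_k(\Omega)=\sum_j a_j^2\int_0^\infty kt^{k-1}e^{-\lambda_jt}\,dt
=k!\sum_j\frac{a_j^2}{\lambda_j^{k}} .
\end{equation}
By Parseval's identity $\sum_j a_j^2=|\Omega|$, so $0<T_k(\Omega)<\infty$. The Cauchy--Schwarz inequality and $\lambda_j\geq\lambda_1$ now yield
\begin{equation}\label{cs}
\left(\frac{T_k(\Omega)}{k!}\right)^2
\leq\Bigg(\sum_j\frac{a_j^2}{\lambda_j}\Bigg)\Bigg(\sum_j\frac{a_j^2}{\lambda_j^{2k-1}}\Bigg)
\leq\frac{|\Omega|}{\lambda_1}\cdot\frac{T_{2k-1}(\Omega)}{(2k-1)!},
\end{equation}
which is (\ref{main}).
\end{proof}

Nothing here requires $k$ to be an integer. With factorials read as values of the gamma function, the proof gives (\ref{main}) for all real $k>\frac12$.

The first sum in (\ref{cs}) is $T_1(\Omega)$. Thus the first inequality in (\ref{cs}) says that $B_1\leq B_k$, and the second is P\'olya's inequality $\lambda_1\leq B_1$. Theorem \ref{theorem2} refines this remark.

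\begin{proof}[Proof of Theorem \ref{theorem2}]
For $k\geq0$ put $m_k=\sum_ja_j^2\lambda_j^{-k}$, so that $B_k=m_0m_{2k-1}/m_k^2$ by (\ref{series}). The indices $j$ with $a_j\neq0$ cannot all belong to one eigenvalue. If they did, $1=\sum_ja_j\phi_j$ would be an eigenfunction with a positive eigenvalue, whereas $\Delta1=0$.

It follows that $\lambda_1m_1<m_0$, that is, $\lambda_1<B_1$. It also follows that the Cauchy--Schwarz inequality $m_k^2\leq m_{k-1}m_{k+1}$ is strict for every $k\geq1$. The ratios $r_k=m_{k+1}/m_k$ therefore increase strictly, and for $k\geq 1$,
\[
\frac{B_{k+1}}{B_k}=\frac{r_{2k-1}\,r_{2k}}{r_k^2}>1 .\qedhere
\]
\end{proof}

The series (\ref{series}) contains Theorems 1.2 and 1.3 of \cite{DLM} as well:

\begin{corollary}\label{corollary1}
Let $\Omega$ be as in Theorem \ref{theorem1} and set $T_0(\Omega)=|\Omega|$. For a Dirichlet eigenvalue $\lambda$, let $a_\lambda^2=\sum_{\lambda_j=\lambda}a_j^2$. Then for every integer $k\geq1$,
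\[
\lambda_1(\Omega)\leq k\,\frac{T_{k-1}(\Omega)}{T_k(\Omega)}
\qquad\hbox{and}\qquad
\left(\frac{k!\,a_\lambda^2}{T_k(\Omega)}\right)^{\frac1k}\leq\lambda .
\]
\end{corollary}

\begin{proof}
For the first inequality, use $\lambda_1\lambda_j^{-k}\leq\lambda_j^{1-k}$ in (\ref{series}). For the second, keep only the terms of (\ref{series}) with $\lambda_j=\lambda$.
\end{proof}

The first inequality is proved in \cite{DLM} for even $k$ and in \cite{HW} for all $k$. For $\lambda=\lambda_1$, the proof just given of the second is that of \cite{HW}.

\section{Divergence form operators}\label{divergence}

The proof of Theorem \ref{theorem1} does not depend on the generator being the Laplacian, or on its spectrum being discrete. In general one replaces the weights $a_j^2$ by a spectral measure.

\begin{theorem}\label{theorem3}
Let $(\Omega,\mu)$ be a measure space with $0<\mu(\Omega)<\infty$, and let $A$ be a self-adjoint operator on $L^2(\Omega,\mu)$ whose spectrum has infimum $\lambda_1>0$. Put
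\[
T_k=\int_0^\infty kt^{k-1}\langle e^{-tA}1,1\rangle\,dt .
\]
Then for every integer $k\geq1$ we have $T_k=k!\,\langle A^{-k}1,1\rangle$ and
\[
\lambda_1\leq\frac{(k!)^2}{(2k-1)!}\,\frac{T_{2k-1}}{T_k^2}\,\mu(\Omega).
\]
\end{theorem}

\begin{proof}
The spectral theorem provides a positive measure $\nu$ on $[\lambda_1,\infty)$, of total mass $\mu(\Omega)$, such that $\langle g(A)1,1\rangle=\int g\,d\nu$ for every bounded Borel function $g$ on $[\lambda_1,\infty)$. By Tonelli's theorem,
\[
T_k=k!\int\lambda^{-k}\,d\nu=k!\,\langle A^{-k}1,1\rangle ,
\]
and this number is positive and finite. As in (\ref{cs}),
\[
\left(\frac{T_k}{k!}\right)^2\leq\int\lambda^{-1}\,d\nu\int\lambda^{1-2k}\,d\nu
\leq\frac{\mu(\Omega)}{\lambda_1}\cdot\frac{T_{2k-1}}{(2k-1)!}.\qedhere
\]
\end{proof}

Let $L$ be a uniformly elliptic operator in divergence form, and take $A=-L$ with Dirichlet boundary conditions. The Poisson hierarchy $u_0=1$, $Au_k=ku_{k-1}$ is solved by $u_k=k!\,A^{-k}1$. Hence $T_k=\int_\Omega u_k\,dx$, and Theorem \ref{theorem3} gives the version of (\ref{main}) in \cite[Section 4]{DLM}.

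If instead $-A$ generates a $\mu$-symmetric Markov process killed on leaving $\Omega$, then $e^{-tA}1(x)={\mathbb P}^x(\tau>t)$. Hence $T_k=\int_\Omega{\mathbb E}^x[\tau^k]\,d\mu(x)$, and Theorem \ref{theorem3} gives the version of (\ref{main}) in \cite[Theorem 1.1]{HW}.

\end{document}
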